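\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\dd}{{\mathcal D}}
\newcommand{\uu}{{\mathcal U}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\SAT}{\mathrm{SAT}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Counting minimal $k$-SAT formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-SAT formula in $n$ variables is {\it minimal} if deleting any clause changes the function it defines. Balogh, Dong, Lidick\'y, Mani, and Zhao showed that for fixed $k$ there are $(1+o(1))2^{n+\binom nk}$ minimal formulae, and asked how many there are when $k$ grows with $n$. We determine the logarithm of this number up to a constant factor for all $2\le k\le n$, and asymptotically when $n-2k\gg\sqrt n$ and $k$ is not of order $n/\log n$. The logarithm is $(1+o(1))\binom nk$ for $k\ll n/\log n$, and has larger order for $k\gg n/\log n$. For $k\sim\alpha n$, the count and the number of clauses in a typical minimal formula undergo phase transitions at $\alpha=\frac13,\frac25,\frac37,\ldots$
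\end{abstract}
MSc classification: 05D05, 05A16

\section{Introduction}

A {\it $k$-clause} is a subcube of $\{0,1\}^n$ obtained by fixing the values of $k$ coordinates. These coordinates form its {\it support}, and the other $n-k$ are its {\it directions}. A {\it $k$-SAT formula}, in disjunctive normal form, is a family of $k$-clauses, and their union is the {\it $k$-SAT function} it defines. A formula is {\it minimal}, or irredundant, if each of its clauses has a {\it witness}, that is, a point lying in no other clause. We write $\SAT(k;n)$ for the number of $k$-SAT functions and $\MIN(k;n)$ for the number of minimal formulae. Throughout, $\log$ is to base $2$, $k=k(n)$, and $n\to\infty$.

The largest size of a minimal formula is known up to a constant factor. Put
$$M(n,k):=\frac{2^n\binom nk}{\sum_{i\ge k}\binom ni}.$$

\begin{thm}[Meshulam \cite{Me}]\label{thmme} A minimal $k$-SAT formula in $n$ variables has at most $M(n,k)$ clauses.
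\end{thm}

\begin{thm}[Ellis \cite{El}]\label{thmel} For all $0\le k\le n$ there is a minimal $k$-SAT formula in $n$ variables with at least $M(n,k)/e$ clauses.
\end{thm}

We have $M(n,k)\le2\binom nk$ for $k\le n/2$, and $M(n,k)\sim\binom nk$ for $n-2k\gg\sqrt n$. On the other hand, the $\binom nk$ clauses through a fixed point form a minimal formula. Its subfamilies are called {\it unate}. Bollob\'as, Brightwell, and Leader \cite{BBL} conjectured that for fixed $k$ almost every $k$-SAT function has a unate formula. Allen \cite{Al} proved this for $k=2$, and Ilinca and Kahn \cite{IK} for $k=3$. The general case was settled in the following stronger form.

\begin{thm}[Balogh, Dong, Lidick\'y, Mani, and Zhao \cite{BDL}]\label{thmbdl} For fixed $k\ge2$ we have $\MIN(k;n)=(1+o(1))2^{n+\binom nk}$.
\end{thm}

The authors of \cite{BDL} ask for the number of minimal formulae when $k$ grows with $n$. They note that their container argument seems hard to use once $k$ grows faster than $\log n$. For growing $k\le n/2$, the best upper bound we know of is $\log\MIN(k;n)=O\big(k\binom nk\big)$, which follows directly from Theorem~\ref{thmme}.

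For large $k$, unate formulae have competitors. Fix $0\le j\le k$. For each $(k-j)$-set $A\subset[n]$, take either no clause or one clause that sets the coordinates in $A$ to $1$ and $j$ other coordinates to $0$. The characteristic vector of $A$ is a witness for this clause, so the formula is minimal. As $j$ increases there are fewer clauses, but more choices for each. Accordingly, put $\lambda_j:=\log\big(1+\binom{n-k+j}{j}\big)$ and
$$\Lambda:=\max_{0\le j\le k}\binom n{k-j}\lambda_j,\qquad \Lambda^*:=\max_{0\le j\le k}M(n,k-j)\lambda_j .$$
Our main result says that the best of these constructions gives the right exponent.

\begin{thm}\label{thm1} Let $k\ge2$ and $n-2k\gg\sqrt n$. If $\frac{k\log n}{n}$ tends to $0$ or to $\infty$, then
$$\log\MIN(k;n)=(1+o(1))\Lambda .$$
In particular, $\log\MIN(k;n)\sim\binom nk$ for $k\ll n/\log n$, and $\log\MIN(k;n)\sim\binom n{k-1}\log n$ for $n/\log n\ll k\le n/3$.
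\end{thm}

Up to a constant factor we can treat every $k$.

\begin{thm}\label{thm2} For all $2\le k\le n$ we have $\log\MIN(k;n)=\Theta(\Lambda^*)$. More precisely,
\begin{align}
\label{eqa}\Lambda\le\log\MIN(k;n)&\le(1+o(1))\Lambda^*+O\Big(\binom nk\Big)&&\text{for }k\le n/2,\\
\label{eqb}\Lambda^*/e\le\log\MIN(k;n)&\le(1+o(1))\Lambda^*&&\text{for }k>n/2.
\end{align}
\end{thm}

For fixed $k$, a typical minimal formula has $(\frac12+o(1))\binom nk$ clauses by Theorem~\ref{thmbdl}. For linear $k$ the proportion is a discontinuous function of $k/n$.

\begin{cor}\label{cor1} Fix an integer $j\ge1$. Let $k/n\to\alpha$, where $\frac{j-1}{2j-1}<\alpha<\frac j{2j+1}$, and put $\rho:=\frac\alpha{1-\alpha}$. Then $\log\MIN(k;n)=(j\rho^j+o(1))\binom nk\log n$, and almost all minimal formulae have $(\rho^j+o(1))\binom nk$ clauses.
\end{cor}

We do not determine the leading constant for $k=\Theta(n/\log n)$ or for $k\ge n/2-O(\sqrt n)$. There are at most $2^{n+\binom nk}$ unate formulae, so the construction with $j=1$ shows that almost no minimal formula is unate when $(1+\varepsilon)n/\log n\le k\le n/2$. We do not prove that almost all are unate below this range.

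Our approach comes from the enumeration of intersecting families by Frankl and Kupavskii \cite{FK}, which builds on \cite{BDD}. They describe a maximal family by a small generating subfamily, bound the size of the latter by the set-pair inequality of Bollob\'as \cite{Bo}, and use the Kruskal--Katona theorem to weigh the number of choices against the room that they take up. A minimal formula with its witnesses is a set-pair system, and Ellis \cite{El} derived Theorem~\ref{thmme} from Bollob\'as's inequality. We need two refinements of this bound. One allows a clause to contain several witnesses, and the other gives more weight to a witness that could serve many clauses.

Section~\ref{sec2} contains the first refinement and an auxiliary bound on the number of functions in about $2k$ variables. Theorems~\ref{thm1} and~\ref{thm2} and Corollary~\ref{cor1} are proved in Section~\ref{sec3}.

\section{Unions of subcubes}\label{sec2}

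The {\it $r$-shadow} of a family of sets consists of the $r$-sets contained in its members.

\begin{thm}[Kruskal \cite{Kr}, Katona \cite{Ka}]\label{thmkk} Let $r\le d$. Among all families of $d$-sets of a given size, the initial segment of the colexicographic order has the smallest $r$-shadow.
\end{thm}

We use a version for the cube of Katona's permutation proof \cite{Ka2} of the set-pair inequality. Let $Q(x,R)$ be the subcube through the point $x$ with set of directions $R$. Choose a point $z\in\{0,1\}^n$ and an ordering $\pi_1,\ldots,\pi_n$ of $[n]$, uniformly and independently. Put $R_r:=\{\pi_1,\ldots,\pi_r\}$ and $Q_r:=Q(z,R_r)$. We call $Q_0\subset\cdots\subset Q_n$ the {\it random chain}.

For a non-empty down-closed family $\dd\subset2^{[n]}$, let $r(\dd)$ be the largest $r$ with $R_r\in\dd$. Let $E(x,\dd)$ be the event that $x\in Q_{r(\dd)}$. Since $2^{s}=1+\sum_{r=1}^s2^{r-1}$, we have
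\begin{equation}\label{eqchain}\PP(E(x,\dd))=2^{-n}\,\E\,2^{r(\dd)}=\sum_{r\ge0}a_r\Big|\dd\cap\binom{[n]}r\Big|,\end{equation}
where $a_0:=2^{-n}$ and $a_r:=2^{r-1-n}/\binom nr$ for $r\ge1$.

Let $k\ge1$, and let $C\ni x$ be a $k$-clause with set of directions $I$. Write $E(x,C):=E(x,2^I)$. On this event, some member of the chain contains $x$ and lies in $C$. We have $\PP(r(2^I)=r)=\binom{n-r-1}{k-1}/\binom nk$. Classifying the subsets of $[n]$ of size at least $k$ by their $k$-th smallest element gives $\sum_r2^r\binom{n-r-1}{k-1}=\sum_{i\ge k}\binom ni$. Hence
\begin{equation}\label{eqone}\PP(E(x,C))=\sum_ra_r\binom{n-k}r=\frac1{M(n,k)}.\end{equation}

For a set of points $W$ and $x\in W$, put $\dd_x:=\{R:Q(x,R)\cap W=\{x\}\}$ and $G_x:=E(x,\dd_x)$. On $G_x$, some member of the chain meets $W$ exactly in $x$. These events are therefore disjoint, and
\begin{equation}\label{eqlym}\sum_{x\in W}\PP(G_x)\le1.\end{equation}
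Together with \eqref{eqone}, this gives Theorem~\ref{thmme}. The following skew version loses almost nothing when each clause contains $o(n-k)$ of the points.

\begin{lem}\label{lemskew} Let $1\le k<n$. Let $x_1,\ldots,x_q$ be distinct points and $C_1,\ldots,C_q$ be $k$-clauses with $x_i\in C_i$ and $x_j\notin C_i$ for $j>i$. Suppose that each $C_i$ contains at most $\Delta$ of the points. Then for every $0<p\le1$,
$$qp\Big(1-\frac{2p\Delta}{n-k}\Big)\le M(n,k).$$
\end{lem}

\begin{proof} Let $I_i$ be the set of directions of $C_i$, and put $r_i:=r(2^{I_i})$ and $E_i:=E(x_i,C_i)$. Suppose that $E_i$ and $E_j$ both occur, with $i\ne j$ and $r_j\le r_i$. Then $x_j\in Q_{r_i}\subset C_i$, so $j<i$. Moreover $r_j<r_i$, as otherwise the same argument gives $i<j$.

For $j\ne i$ with $x_j\in C_i$, put $B_{ij}:=E_i\cap E_j\cap\{r_j<r_i\}$. Fix a coordinate $a\in I_i$ in which $x_i$ and $x_j$ differ. On $B_{ij}$ we have $a\in R_{r_i}$. We claim that for $s<r$,
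\begin{equation}\label{eqswap}\PP(r_j=s,\ a\in R_r\mid r_i=r)\le\frac{r-s}{n-k}.\end{equation}
Given $r_i=r$, the sequence $\pi_1,\ldots,\pi_r$ is a uniformly random sequence of distinct elements of $I_i$. The equality $r_j=s$ says that $\pi_{s+1}$ is its first element in $J:=I_i\setminus I_j$. The element $a$ occupies one of the positions $s+2,\ldots,r$ with probability $\frac{r-s-1}{n-k}$. If instead $r_j=s$ and $a=\pi_h$ with $h\le s+1$, swap the entries in positions $h$ and $s+1$. This map is injective: if $a\in J$ it is the identity, and otherwise $h$ is the position of the first element of $J$ in the image. Every image has $a$ in position $s+1$, so this case has probability at most $\frac1{n-k}$. This proves \eqref{eqswap}.

Given $\pi$, the event $E_j$ has probability $2^{r_j-n}$. Thus
$$\PP(B_{ij})\le\sum_r\PP(r_i=r)\sum_{s<r}2^{s-n}\,\frac{r-s}{n-k}\le\frac2{n-k}\,\PP(E_i).$$
Now keep each index independently with probability $p$. For each kept $i$, remove from $E_i$ the events $B_{ij}$ with $j$ kept. The resulting events are disjoint by the first paragraph. By \eqref{eqone}, the expected sum of their probabilities is at least $qp\big(1-\frac{2p\Delta}{n-k}\big)/M(n,k)$.
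\end{proof}

In the rest of this section we assume that
\begin{equation}\label{eqrange}-2\le n-2k\le\sqrt n\,\ln\ln n,\end{equation}
and we write $M:=M(n,k)$. Standard estimates for binomial coefficients give $\binom nk\le M\le3\binom nk$ and $M=2^nn^{-1/2+o(1)}$. They also give $M(n,k')\sim M$ for $k':=k+\lceil2\log n\rceil$.

\begin{lem}\label{lemsize} Assume \eqref{eqrange}, and let $\Delta\le n^2$. Suppose that each point of a set $V$ lies in a $k$-clause containing at most $\Delta$ points of $V$. Then $|V|\le(1+o(1))M$ if $\Delta=o(n)$, and $|V|=O(M\Delta/n)$ if $\Delta\ge n$.
\end{lem}

\begin{proof} We order $V$ by a halving argument familiar from teaching sets, cf. \cite{DFS}. Let $V'\ne\emptyset$ be the set of points not yet listed. Take a $k$-clause that meets $V'$ and contains at most $\Delta$ points of $V$. While it contains at least two points of $V'$, choose a coordinate that is not constant on them, and fix it to a value taken by at most half of them. After at most $\log\Delta$ steps, a single point $x\in V'$ remains. Fix further coordinates as in $x$ to obtain a $k'$-clause, and list $x$ next.

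The resulting points and $k'$-clauses satisfy the assumptions of Lemma~\ref{lemskew}. Apply it with $p=1$ in the first case and with $p=\frac{n-k'}{4\Delta}$ in the second.
\end{proof}

The next bound has the form that Bollob\'as and Brightwell \cite{BB} conjectured for $k\le(1/2-c)n$. We need it as a tool in the range \eqref{eqrange}. Its proof builds a generating subfamily greedily, in the spirit of Kleitman and Winston \cite{KW}.

\begin{lem}\label{lemsat} Under \eqref{eqrange} we have $\log\SAT(k;n)\le(1+o(1))M$.
\end{lem}

\begin{proof} We describe a $k$-SAT function $f$ using $(1+o(1))M$ bits. Put $d:=n-k$.

Start with $A=\emptyset$. While some $k$-clause $C\subset f$ has $|C\setminus A|>n^2$, add it to $A$. There are at most $2^n/n^2$ steps, so the final $A$ is described by $O(2^n/n)=o(M)$ bits. Call a $k$-clause {\it admissible} if it has at most $n^2$ points outside $A$. Every $k$-clause contained in $f$ is admissible.

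Put $s:=\lceil n^{0.6}\rceil$ and $r:=\lceil\sqrt n\rceil$. Call a point outside $A$ {\it rich} if it lies in at least $\binom{d+s}d$ admissible clauses. By Theorem~\ref{thmkk}, a rich point lies in at least $\binom{d+s}r$ subcubes of dimension $r$ that are contained in admissible clauses. Each such subcube contains at most $n^2$ rich points. Since $2(d+s-r)\ge n+s$ for large $n$, the number of rich points is at most
$$n^2\,2^{n-r}\binom nr\Big/\binom{d+s}r\le n^2\,2^n\Big(\frac n{n+s}\Big)^r=o(M).$$
We record which rich points belong to $f$. Let $V_1$ be the set of points outside $A$ that are not rich. Each of them lies in at most $n^s$ admissible clauses.

We perform two more rounds, $i=2,3$, with $\Delta_2:=n^{1.2}$ and $\Delta_3:=n^{0.9}$. In round $i$, while some $k$-clause $C\subset f$ contains more than $\Delta_i$ points of $V_{i-1}$ not covered by the clauses already selected in this round, select it. At the end, let $V'$ be the set of uncovered points of $V_{i-1}$. Let $V_i$ consist of the points of $V'$ that lie in some $k$-clause containing at most $\Delta_i$ points of $V'$. Then $f\cap V'\subset V_i$, and Lemma~\ref{lemsize} gives
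$$|V_2|=O(Mn^{0.2}),\qquad|V_3|\le(1+o(1))M.$$

Round $i$ selects at most $q_i$ clauses, where $q_2=2^nn^{-1.2}$ and $q_3=O(Mn^{-0.7})$; we may take $q_3\ge2^n/n^2$. Mark one newly covered point in each selected clause. The set of marked points is described by $q_i\log(e2^n/q_i)=O(q_i\log n)$ bits. Each clause is then described by $s\log n$ bits, as one of the admissible clauses through its marked point. The two rounds thus cost $O((q_2+q_3)s\log n)=Mn^{-0.1+o(1)}$ bits.

It remains to record $f\cap V_3$, which takes $|V_3|$ bits.
\end{proof}

\section{Minimal formulae}\label{sec3}

We write $H$ for entropy and use Shearer's inequality in the following form. Projection inequalities were applied to $k$-SAT functions already in \cite{BBL}.

\begin{thm}[Shearer \cite{CGFS}]\label{thmsh} Let $X$ and $U$ be independent random subsets of a finite set, and suppose that each element lies in $U$ with probability $p>0$. Then $H(X)\le p^{-1}\E_UH(X\cap U)$, where the entropy on the right is computed with $U$ fixed.
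\end{thm}

Put $d:=n-k$. For each minimal formula $\ff$, fix a set $W=W(\ff)$ consisting of one witness for each clause. An {\it option} of $x\in W$ is a $k$-clause $C$ with $C\cap W=\{x\}$. Let $N_x\ge1$ be the number of options of $x$, and put $S(\ff):=\sum_{x\in W}\log N_x$. The next lemma is the second refinement of Theorem~\ref{thmme}: it shows that a witness with many options contributes more to \eqref{eqlym}.

\begin{lem}\label{lemopt} Let $1\le j<k$, $D:=d+j$ and $1\le s\le d$. Put $w_r:=a_r\binom Dr$. If $N_x\ge s\binom{D-1}{j-1}$, then for every real $0\le r_0\le d$,
$$\PP(G_x)\ge\Big(1-\Big(\frac{r_0}D\Big)^s\Big)\sum_{r\le r_0}w_r .$$
\end{lem}

\begin{proof} The $d$-subsets of $[D]$ that do not contain all of the $s$ largest elements form an initial segment of the colexicographic order. There are at most $s\binom{D-1}d\le N_x$ of them. For $r\le d$, their $r$-shadow consists of the $r$-subsets of $[D]$ with the same property, so it has size at least $(1-(r/D)^s)\binom Dr$. By Theorem~\ref{thmkk}, the family $\dd_x$ contains at least that many $r$-sets. Now use \eqref{eqchain}.
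\end{proof}

By \eqref{eqone} and the definition of $a_r$, the weights in this lemma satisfy
\begin{equation}\label{eqw}\sum_rw_r=\frac1{M(n,k-j)},\qquad\frac{w_{r+1}}{w_r}=\frac{2(D-r)}{n-r}\quad(1\le r\le D).\end{equation}

We first reduce Theorems~\ref{thm1} and~\ref{thm2} to \eqref{eqa}, \eqref{eqb} and the bound
\begin{equation}\label{eqsmall}\log\MIN(k;n)\le(1+o(1))\binom nk\qquad\text{for }2\le k\ll n/\log n.\end{equation}
For $k\le n/2$ we have $\binom nk\le\Lambda\le\Lambda^*\le2\Lambda$, so \eqref{eqa} and \eqref{eqb} give $\log\MIN(k;n)=\Theta(\Lambda^*)$. If $k\ll n/\log n$, then Theorem~\ref{thm1} follows from \eqref{eqsmall} and the lower bound in \eqref{eqa}. If $k\gg n/\log n$ and $n-2k\gg\sqrt n$, then $\Lambda^*\sim\Lambda$ and $\binom nk\ll\binom n{k-1}\lambda_1\le\Lambda$, so it follows from \eqref{eqa}. Finally, for $j\ge1$ we have
\begin{equation}\label{eqterms}\binom n{k-j}\lambda_j\le\binom nk\Big(\frac kd\Big)^jj\log(n+1),\end{equation}
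with asymptotic equality when $j$ is fixed, $k\to\infty$ and $k\le n/2$. For $k\le n/3$ the right-hand side is largest at $j=1$, which gives the last assertion of Theorem~\ref{thm1}.
\vskip+0.1cm

For the lower bounds, take a minimal $(k-j)$-SAT formula with $q$ clauses and a set $W$ of witnesses for it. For each $x\in W$, choose either nothing or one of the $\binom{d+j}j$ different $k$-clauses that contain $x$ and lie inside the clause of $x$. Each chosen clause meets $W$ in exactly one point. Hence we obtain $2^{q\lambda_j}$ distinct minimal formulae. Taking $q=\binom n{k-j}$ gives the lower bound in \eqref{eqa}, and Theorem~\ref{thmel} gives the one in \eqref{eqb}.
\vskip+0.1cm

For the upper bounds we distinguish three ranges of $k$. By passing to subsequences, we may assume that $k$ stays in one of them. By Theorem~\ref{thmbdl}, we may also assume that $k\to\infty$.

In the first two ranges, let $\ff$ be a uniformly random minimal formula, so that $H(\ff)=\log\MIN(k;n)$. Put
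$$m:=\min\{n,\ 2k+\lfloor\sqrt k\ln\ln k\rfloor\},$$
and let $T$ be an independent uniformly random $m$-subset of $[n]$. A clause {\it lies in $T$} if its support does; for a given $k$-clause this has probability $\binom mk/\binom nk$. We regard such clauses also as subcubes of $\{0,1\}^T$. We write $\ff_T$ for the clauses of $\ff$ lying in $T$, and $x^T$ for the projection of a point $x$ to $T$. Lemma~\ref{lemsat} applies to $k$-clauses and to $(k+1)$-clauses in $m$ variables.
\vskip+0.2cm

\pmb{$k\ll n/\log n$}. We prove \eqref{eqsmall}, which also gives the upper bound in \eqref{eqa}. The idea is that, after a few clauses are erased, almost all of $\ff_T$ can be read off from the function it defines.

Here $M:=M(m,k)\sim\binom mk$. Put $\delta:=\sqrt{k\log n/n}$, so $\delta\to0$. Let $\uu$ contain each $k$-clause independently with probability $1-\delta$. By Theorem~\ref{thmsh}, it suffices to show that
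\begin{equation}\label{eqgoal}\E_{T,\uu}H(\ff_T\cap\uu)\le(1+o(1))M.\end{equation}

Call the witnesses of the clauses in $\ff\setminus\uu$ {\it erased}, and call a $k$-clause {\it clean} if it contains no erased witness. Let $C\in\ff_T\cap\uu$ have witness $x$. Define $b(C,T)$ to be the maximum of $|\mathrm{supp}\,C\setminus\mathrm{supp}\,C'|$ over the clean clauses $C'\ni x$ lying in $T$. We claim that for every fixed $\ff$ and every $i\ge1$,
\begin{equation}\label{eqrare}\E_{T,\uu}\big|\{C\in\ff_T\cap\uu:b(C,T)\ge i\}\big|\le\Big(\frac{4k}n\Big)^i\frac M\delta .\end{equation}

For $x\in W$, let $G'_x$ be the event that some member of the random chain contains $x$ and no erased witness. Fix the chain, and list $W$ in the order in which its points enter $Q_0\subset Q_1\subset\cdots$, breaking ties arbitrarily. If $x$ is the $h$-th point, then $G'_x$ requires that none of the first $h$ points is erased. Hence $\E_\uu\sum_x\PP(G'_x)\le\sum_{h\ge1}(1-\delta)^h\le1/\delta$.

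Let $\mathcal T_x$ be the family of $m$-sets in which some clean clause through $x$ lies. Given $[n]\setminus R_{n-m}=T$, the cubes $Q_{n-m},\ldots,Q_n$ are the preimages of a random chain in $\{0,1\}^T$. By \eqref{eqone}, the conditional probability of $G'_x$ is at least $1/M$ whenever $T\in\mathcal T_x$. Therefore
\begin{equation}\label{eqT}\E_\uu\sum_{x\in W}|\mathcal T_x|\Big/\binom nm\le M/\delta.\end{equation}

Now let $C\in\ff\cap\uu$ have witness $x$. Let $\mathcal A$ be the family of $m$-sets $T\supset\mathrm{supp}\,C$ with $b(C,T)\ge i$. For each $T\in\mathcal A$, choose a clause $C'$ attaining $b(C,T)$ and an $i$-set $B\subset\mathrm{supp}\,C\setminus\mathrm{supp}\,C'$. Replacing $B$ by any $i$-set $B'\subset[n]\setminus T$ turns $T$ into a set $T'\in\mathcal T_x$. Given $T'$, we recover $B=\mathrm{supp}\,C\setminus T'$, and there are at most $\binom mi$ possibilities for $B'$. Thus
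$$|\mathcal A|\le|\mathcal T_x|\binom mi\Big/\binom{n-m}i\le\Big(\frac m{n-m}\Big)^i|\mathcal T_x|\le\Big(\frac{4k}n\Big)^i|\mathcal T_x|.$$
Together with \eqref{eqT}, this proves \eqref{eqrare}. Summing over $i$, we get
\begin{equation}\label{eqeta}\E\sum_{C\in\ff_T\cap\uu}b(C,T)\le\eta M,\qquad\text{where }\eta:=\frac{8k}{n\delta}=\frac{8\delta}{\log n}.\end{equation}

We now describe $\ff_T\cap\uu$, for fixed $T$ and $\uu$. First we give its union $f\subset\{0,1\}^T$, which has entropy at most $(1+o(1))M$ by Lemma~\ref{lemsat}. Every $k$-clause contained in $f$ is clean, since an erased witness lies in no clause of $\ff\cap\uu$.

Call a $k$-clause $C\subset f$ {\it essential} if some point of $C$ lies in no other $k$-clause contained in $f$. The essential clauses are determined by $f$, and all of them belong to $\ff_T\cap\uu$. Every $C\in\ff_T\cap\uu$ with $b(C,T)=0$ is essential, as its projected witness shows.

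Next we give the set $Y$ of projected witnesses of the clauses with $b(C,T)\ge1$. These projections are distinct. By \eqref{eqeta}, subadditivity of entropy and concavity, the average entropy of $Y$ is at most $\eta M\log\frac{e2^m}{\eta M}$. This is $o(M)$, since $2^m/M\le m$ and $\eta\log m\to0$.

Finally, for each point of $Y$ we specify its clause $C$ among the $k$-clauses that contain this point and are contained in $f$. These clauses are clean and are determined by their supports, so there are at most $m^{2b(C,T)}$ of them. By \eqref{eqeta}, the average cost is at most $2\eta M\log m=o(M)$. This proves \eqref{eqgoal}.
\vskip+0.2cm

\pmb{$n/\log^2n\le k\le n/2$}. We first show that
\begin{equation}\label{eqent}\log\MIN(k;n)\le O\Big(\binom nk\Big)+\E\,S(\ff).\end{equation}

Fix $T$. Let $f\subset\{0,1\}^T$ be the union of all options lying in $T$. Let $g\subset\{0,1\}^T$ be the union of all $(k+1)$-clauses that lie in $T$ and avoid $W$. Put $Y:=f\setminus g$. If $C$ is an option of $x$ lying in $T$, then $x^T\notin g$, while every other point of $C$ lies in a half of $C$ that avoids $W$. Hence $Y$ consists of the projections of the witnesses that have an option lying in $T$. In particular, $|Y|\le M(m,k)$ by Theorem~\ref{thmme}.

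Any witness whose projection lies in $f$ belongs to one of these options. Its projection is therefore in $Y$, and is shared with no other witness. It follows that a $k$-clause lying in $T$ is an option if and only if it is contained in $f$ and contains exactly one point of $Y$.

Thus we may describe $\ff_T$ by giving $f$ and $g$, then the subset of $Y$ formed by the projected witnesses of $\ff_T$, and then one option for each of these witnesses. By Lemma~\ref{lemsat},
$$H(\ff_T)\le O\Big(\binom mk\Big)+\E_\ff\sum_{C\in\ff_T}\log N_{x(C)},$$
where $x(C)$ is the witness of $C$. Averaging over $T$ and applying Theorem~\ref{thmsh} gives \eqref{eqent}.

It remains to bound $S(\ff)$. Let $1\le j\le k/3$ and put $\ell:=k-j$. We apply Lemma~\ref{lemopt} with $r_0:=D-\ell/2\le d$. By \eqref{eqw}, we have $w_{r+1}\le\frac67w_r$ for $r\ge D-3\ell/4$, and $D-3\ell/4\ge\ell/4\ge1$. So the terms with $r>r_0$ make up a fraction $O((6/7)^{\ell/4})=o(1)$ of $\sum_rw_r$. Also $(r_0/D)^s\le e^{-s\ell/(2n)}\le e^{-sk/(3n)}$. Uniformly in $j$ and in $1\le s\le d$, we obtain
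\begin{equation}\label{eqbonus}N_x\ge s\binom{d+j-1}{j-1}\quad\Longrightarrow\quad\PP(G_x)\ge(1-o(1))\,\frac{1-e^{-sk/(3n)}}{M(n,k-j)}.\end{equation}

Put $t:=\lceil\log^4n\rceil$, so that $tk/n\to\infty$. By \eqref{eqlym} and \eqref{eqbonus} with $j=1$, for $1\le s\le t$ the number of witnesses with $N_x\ge s$ is
$$O\Big(\binom n{k-1}\Big(1+\frac n{sk}\Big)\Big)=O\Big(\binom n{k-1}+\frac1s\binom nk\Big).$$
Summing over the powers of two $s<t$ gives
\begin{equation}\label{eqfew}\sum_{x\in W}\log\min\{N_x,t\}=O\Big(\binom nk+\binom n{k-1}\log\log n\Big)=O\Big(\binom nk\Big)+o(\Lambda).\end{equation}

Define the {\it type} of $x$ to be the least $j\ge0$ with $N_x\le t\binom{d+j}j$. If $x$ has type $j$ with $1\le j\le k/3$, then \eqref{eqbonus} with $s=t$ gives
\begin{equation}\label{eqtype}\log(N_x/t)\le\lambda_j\le(1+o(1))\,M(n,k-j)\,\lambda_j\,\PP(G_x).\end{equation}
For witnesses of type greater than $k/3$, apply \eqref{eqbonus} with $j=\lfloor k/3\rfloor$. It shows that their number is at most $(1+o(1))M(n,k-\lfloor k/3\rfloor)\le e^{-\Omega(k)}\binom nk$. Since $\log N_x\le n$, they contribute $o(\Lambda)$ to $S(\ff)$.

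Adding \eqref{eqfew} and \eqref{eqtype} and using \eqref{eqlym}, we conclude that every $\ff$ satisfies
\begin{equation}\label{eqS}S(\ff)\le(1+o(1))\Lambda^*+O\Big(\binom nk\Big).\end{equation}
With \eqref{eqent}, this completes the proof of \eqref{eqa}.
\vskip+0.2cm

\pmb{$n/2<k\le n$}. Suppose first that $d\le n^{0.7}$. Each point is the witness of at most one of the $\binom nd$ clauses through it, so $\log\MIN(k;n)\le2^n\log(1+\binom nd)$. Take $j$ with $d+j=\lfloor n/\log n\rfloor$. Then $M(n,k-j)\sim2^n$ and $\lambda_j\sim\log(1+\binom nd)$, which gives \eqref{eqb}.

Now let $d>n^{0.7}$. Choosing $W$ and then an option for each of its points, we get
$$\log\MIN(k;n)\le2^n+\max_\ff S(\ff).$$
The term with $k-j=\lfloor n/2-\sqrt n\rfloor$ has $M(n,k-j)=\Omega(2^n/\sqrt n)$ and $\lambda_j=\Omega(\sqrt n\log n)$. Hence $2^n=o(\Lambda^*)$.

Let $j_0$ be the largest integer with $d+j_0\le n/2+n^{2/3}$. For $1\le j\le j_0$, apply Lemma~\ref{lemopt} with $s=1$ and $r_0=4n^{2/3}=o(d)$. By \eqref{eqw}, we have $w_{r+1}\le(1-n^{-1/3})w_r$ for $r\ge3n^{2/3}$, so the terms with $r>r_0$ are again negligible. Thus $N_x\ge\binom{d+j-1}{j-1}$ implies $\PP(G_x)\ge(1-o(1))/M(n,k-j)$.

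For a witness with $N_x\ge2$, take the least $j$ with $N_x\le\binom{d+j}j$. If $j\le j_0$, then $\log N_x\le(1+o(1))\Lambda^*\PP(G_x)$. The number of witnesses with $j>j_0$ is at most $(1+o(1))M(n,k-j_0)=o(2^n/n)$, and each has $\log N_x\le n$. By \eqref{eqlym} we get $S(\ff)\le(1+o(1))\Lambda^*$. This proves \eqref{eqb}, and with it Theorems~\ref{thm1} and~\ref{thm2}.
\vskip+0.2cm

We finish with Corollary~\ref{cor1}. The assumption on $\alpha$ says that $j$ is the unique positive integer maximizing $i\rho^i$. By \eqref{eqterms}, we have
$$\Lambda^*\sim\Lambda\sim\binom n{k-j}\lambda_j\sim j\rho^j\binom nk\log n,$$
and there is $c=c(\alpha)>0$ with $M(n,k-i)\lambda_i\le(1-c)\Lambda$ for all $i\ne j$ and large $n$. The first assertion now follows from Theorem~\ref{thm1}.

By \eqref{eqent} and the lower bound in \eqref{eqa}, we have $\E\,S(\ff)\ge(1-o(1))\Lambda$. By \eqref{eqS}, every $\ff$ has $S(\ff)\le(1+o(1))\Lambda$. So $S(\ff)\sim\Lambda$ for almost all $\ff$. Fix such a formula, let $W_j$ be its set of witnesses of type $j$, and put $\mu:=\sum_{x\in W\setminus W_j}\PP(G_x)$. The estimates leading to \eqref{eqS} give
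$$S(\ff)\le\big(1-\mu+(1-c)\mu+o(1)\big)\Lambda,$$
so $\mu=o(1)$. Every witness has $\PP(G_x)\ge1/M(n,k)$, and hence $|W\setminus W_j|=o\big(\binom nk\big)$. By \eqref{eqfew} and \eqref{eqtype}, we also get $S(\ff)\le|W_j|\lambda_j+o(\Lambda)$, which gives $|W_j|\ge(1-o(1))\binom n{k-j}$. The reverse inequality $|W_j|\le(1+o(1))\binom n{k-j}$ follows from \eqref{eqlym} and \eqref{eqbonus}. Therefore $|\ff|=|W|=(\rho^j+o(1))\binom nk$.

\end{document}
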